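\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CZ}{\mathrm{CZ}}

\title{Perfectly Secure Quantum Computation\\ Beyond the No-Cloning Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the evaluation of a quantum circuit by $n$ parties with perfect security is studied. An adversary controls up to $t$ parties, and no probability of error, leakage or abort is allowed. Classical computation is possible under these conditions for $t<n/3$. For quantum computation, $t<n/4$ has been regarded as the limit, because no quantum code corrects $n/4$ errors exactly. We show that the optimal classical threshold $t<n/3$ is attained for every Clifford$+T$ circuit with classical inputs and quantum outputs, and for every Clifford circuit with quantum inputs. Our protocol only detects errors, and it uses each detection to locate a trustworthy part of the network. We also prove that some restriction on the circuit is necessary. For $t\ge n/4$, an explicit four-qubit unitary with four $T$ gates has no perfectly secure protocol, even with a trusted classical party and arbitrary shared entanglement.
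\end{abstract}

\section{Introduction}
Secure multiparty computation without computational assumptions goes back to 1988, when Ben-Or, Goldwasser and Wigderson~\cite{BGW} and Chaum, Cr\'epeau and Damg{\aa}rd~\cite{CCD} showed that $n$ parties with private channels can evaluate any function although $t<n/3$ of them deviate arbitrarily. The protocol of~\cite{BGW} is \textit{perfectly secure}: it never errs, leaks nothing and cannot be aborted.

The quantum version of the problem was introduced by Cr\'epeau, Gottesman and Smith~\cite{CGS}, who gave a protocol with exponentially small error for $t<n/6$. Ben-Or, Cr\'epeau, Gottesman, Hassidim and Smith~\cite{BCGHS} reached $t<n/2$ with the help of a broadcast channel. Both protocols use random tests, which a cheater passes with positive probability. Recently, Bafna, Nguyen and Zhang~\cite[Section~4]{BNZ} constructed a zero-error protocol as a tool in Hamiltonian complexity. It tolerates an inverse polylogarithmic fraction of corrupted parties and links.

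Zero-error protocols face an obstacle that has no classical counterpart. A quantum code that corrects $t$ errors also corrects $2t$ erasures, so the no-cloning theorem forces $n>4t$. It follows that error-free verifiable quantum secret sharing is impossible for $t\ge n/4$~\cite{CGS}. In~\cite{BCGHS} the same limit is stated for multiparty computation, with a reference to~\cite{CGS}. However, that argument concerns a task with two phases, between which an unknown state has to be stored. It does not cover the evaluation of a single circuit. To the best of our knowledge, it has remained open whether quantum circuits can be evaluated with perfect security in the range $n/4\le t<n/3$.

\textit{Two-way classical communication} is known to circumvent the bound $n>4t$ in a simpler setting. Ambainis and Gottesman~\cite{AG} showed that two honest parties can extract one perfect entangled pair from four qutrit pairs, one of which may be corrupted. They test three pairs and switch to the fourth if the test fails. We develop this adaptive use of error detection into a method of computing in which no party is known to be honest.

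\subsection{Notation}
We write $[n]$ for $\{1,\ldots,n\}$ and $\oplus$ for addition modulo $2$. The Pauli matrices are $I,X,Y,Z$. A \textit{Pauli operator} is a tensor product of such matrices, and global phases of gates are ignored. Put $\omega:=e^{i\pi/4}$, $T:=\mathrm{diag}(1,\omega)$ and $S:=T^2$. \textit{Clifford} circuits are built from the Hadamard gate $H$, the gate $S$ and the controlled-$Z$ gate $\CZ$. The eigenstates of $X$ are $\ket{\pm}$, and an \textit{EPR pair} is the state $(\ket{00}+\ket{11})/\sqrt2$. The outcome of a Bell measurement is identified with the Pauli operator that has to be undone in teleportation.

\subsection{Problem statement}
We use the setting of~\cite{CGS}, without assuming a broadcast channel. Party $i\in[n]$ holds a classical string $x_i$ and a quantum register $Q_i$, either of which may be empty. A \textit{functionality} $\Phi$ assigns to every $x=(x_1,\ldots,x_n)$ a quantum channel $\Phi_x$ from $Q=Q_1\cdots Q_n$ to output registers $O=O_1\cdots O_n$. In the \textit{ideal execution}, a trusted quantum party collects the inputs, applies $\Phi_x$ and returns $O_i$ to party $i$. In the \textit{real execution}, the parties run a protocol in synchronous rounds over private pairwise quantum channels. Missing messages are replaced by default values in both executions.

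A computationally unbounded adversary controls a set $\Gamma\subseteq[n]$, which is fixed in advance and unknown to the other parties. In every round it may wait for the honest messages before it sends its own. A protocol is \textit{perfectly $t$-secure} if for every $\Gamma$ with $|\Gamma|\le t$ and every real adversary there is an ideal adversary, called the \textit{simulator}, such that the two executions define the same channel. This channel maps all inputs and an auxiliary register of the adversary to the honest outputs and the output of the adversary. In particular, honest parties always obtain their outputs. The largest $t$ for which such a protocol exists is called the \textit{resilience} of $\Phi$.

We say that $\Phi$ is \textit{Pauli-covariant of size $s$} if the following two conditions hold. First, $\Phi_x$ is obtained by running a fixed Clifford$+T$ circuit of size at most $s$ on $\ket{x}$, $Q$ and ancillas $\ket0$, and discarding some qubits. Second, a classical circuit of size at most $s$ computes from $x$ and a Pauli operator $P$ on $Q$ a Pauli operator $P'$ on $O$ such that
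\begin{equation}\label{eq:cov}
\Phi_x(P\rho P)=P'\,\Phi_x(\rho)\,P'\quad\text{for all states }\rho .
\end{equation}
If there are no quantum inputs, then~\eqref{eq:cov} is void, so every Clifford$+T$ circuit with classical inputs is covered. Every Clifford circuit with quantum inputs is covered as well. Its gates may be controlled by the private string $x$, and its ancillas may be prepared from $x$ by an arbitrary Clifford$+T$ circuit.

\subsection{Our contribution}
Our main result is that all these functionalities can be computed up to the classical threshold. The \textit{cost} of a protocol is the worst-case total number of gates and transmitted bits and qubits.

\begin{theorem}\label{th:main}
For $t<n/3$, every Pauli-covariant functionality of size $s$ has a perfectly $t$-secure protocol of cost $s^{O(1)}n^{O(\log n)}$. For fixed $\varepsilon>0$ and $t\le(1/3-\varepsilon)n$, the cost is $(sn)^{O(1)}$.
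\end{theorem}

The threshold is optimal for $n\ge3$. Indeed, broadcasting a bit is Pauli-covariant, and it is impossible for $t\ge n/3$ by the argument of~\cite{FLM}. That argument only rewires copies of the parties, so it applies to quantum channels too.

We next show that Theorem~\ref{th:main} does not extend to all circuits. Let parties $1$ and $2$ hold two qubits each, and let the other parties have no input or output. Define
\begin{equation}\label{eq:U}
U_\theta:=\prod_{P\in\{I,X,Y,Z\}}\exp\bigl(i\theta\,(P\otimes Z)\otimes(P\otimes Z)\bigr),
\end{equation}
where the two brackets act on the qubits of the two parties. Each factor is conjugate to $\exp(i\theta Z)$ by a Clifford circuit. Thus, $U_{-\pi/8}$ consists of Clifford gates and four $T$ gates.

\begin{theorem}\label{th:converse}
Let $2\le n\le 4t$ and $\theta\notin\frac{\pi}{4}\mathbb{Z}$. Then $U_\theta$ has no perfectly $t$-secure protocol. This remains true if the parties have a trusted classical party and an arbitrary shared state independent of the inputs, and if the protocol only has to terminate with probability one.
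\end{theorem}

For $\theta\in\frac{\pi}{4}\mathbb{Z}$ the unitary $U_\theta$ is Clifford. Hence, in the range $n/4\le t<n/3$, it can be evaluated for exactly these angles.

We use several known tools. The recursion is the player emulation of Hirt and Maurer~\cite{HM}, in the form given by Cohen et al.~\cite{Cohen}. Restarting after a detected fault goes back to player elimination~\cite{HMP}, and our codes are coherent versions of replicated secret sharing (see~\cite{Maurer}). As in~\cite{BCGHS}, a classical computation steers the parties, and the inputs are teleported in after a preparation phase. We also use gate teleportation~\cite{GC} and magic states~\cite{BK}. The new ingredient is an exact emulation of one quantum processor by four, in which every failure names an honest processor (Lemma~\ref{lem:key}).

\subsection{Outline}
Section~\ref{sec:upper} proves Theorem~\ref{th:converse}. Section~\ref{sec:lower} describes the protocol and derives Theorem~\ref{th:main} from the emulation lemma, which is established in Section~\ref{sec:analysis}. Section~\ref{sec:conclusion} lists open questions.

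\section{Upper bound on the resilience}\label{sec:upper}
In this section we cut the parties into two sides and track what each side can learn about the input. A step-by-step argument of this kind was used in~\cite{DNS} for two-party protocols. Here the parties may have any number of helpers, and we use no privacy requirement, only the correctness of the outputs.

\subsection{Rigid unitaries and histories}
Let $\A$ and $\B$ be the algebras of all operators on the inputs of parties $1$ and $2$. Write a unitary $U\in\A\otimes\B$ as $U=\sum_\mu a_\mu\otimes b_\mu$, where both families $(a_\mu)$ and $(b_\mu)$ are linearly independent. Denote their spans by $\V_A$ and $\V_B$. We call $U$ \textit{rigid} if it is not a tensor product, and the only $a\in\A$ and $b\in\B$ with $\V_Aa\subseteq\V_A$ and $\V_Bb\subseteq\V_B$ are scalars.

\begin{proposition}\label{prop:rigid}
If $\theta\notin\frac\pi4\mathbb{Z}$, then $U_\theta$ is rigid.
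\end{proposition}

Suppose that $n\le4t$ and that a rigid $U$ has a perfectly $t$-secure protocol in the model of Theorem~\ref{th:converse}. As usual, every register is finite-dimensional. Partition $[n]$ into sets $G_1\ni1$, $G_2\ni2$, $G_3$ and $G_4$ of size at most $t$, where the last two may be empty. We call $G_1\cup G_3$ the \textit{left side} and $G_2\cup G_4$ the \textit{right side}.

Order the actions within each round in a fixed way. The protocol becomes a sequence of steps. In each step one party applies a quantum instrument to its registers, or one party passes a register to another, or something purely classical happens. All actions of the trusted party are of the last kind. We treat discarding as a measurement, split every instrument into single Kraus operators, and write the shared state as a mixture of pure states.

A \textit{history} $h$ records all these choices and all classical data up to some step. It determines a linear map $W_h$ from the input space to the quantum registers present at that step. For a complete history, only the two output registers remain. Define
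\begin{align*}
\M_L(h)&:=\{W_h^\dagger FW_h:\ F\text{ acts on the registers of the left side}\},\\
\M_R(h)&:=\{W_h^\dagger FW_h:\ F\text{ acts on the registers of the right side}\}.
\end{align*}
These are linear subspaces of $\A\otimes\B$, and they are closed under taking adjoints.

\subsection{An invariant of secure protocols}
The proof rests on two statements. The first one translates security into linear constraints.

\begin{lemma}\label{lem:span}
For every history $h$, we have $\M_L(h)\subseteq U^\dagger(\A\otimes\V_B)$ and $\M_R(h)\subseteq U^\dagger(\V_A\otimes\B)$. If $h$ is complete, then $W_h$ is a multiple of $U$.
\end{lemma}

The second one says that neither side can be the first to learn about the input of the other.

\begin{lemma}\label{lem:transfer}
For every history $h$, we have $\M_L(h)\subseteq\A\otimes I$ if and only if $\M_R(h)\subseteq I\otimes\B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
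By Proposition~\ref{prop:rigid}, it suffices to derive a contradiction for a rigid $U$. Both inclusions of Lemma~\ref{lem:transfer} hold before the first step. A step of a left party cannot enlarge $\M_L$: a Kraus operator $K$ replaces $F$ by the left operator $K^\dagger FK$, and passing a register adds nothing to the left side. So the first inclusion survives this step, and the second one follows from Lemma~\ref{lem:transfer}. Steps of right parties are symmetric, and classical steps multiply $W_h$ by a scalar. Hence, both inclusions hold for all histories.

Take a complete history with $W_h\neq0$. By Lemma~\ref{lem:span}, we get $U^\dagger(\A\otimes I)U\subseteq\A\otimes I$. Conjugation by $U$ is then an automorphism of the matrix algebra $\A$, so it agrees with conjugation by a unitary $u\in\A$. Thus, $U(u^\dagger\otimes I)$ commutes with $\A\otimes I$, and $U$ is a tensor product. This contradicts rigidity.
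\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
For a continuation $c$ of $h$ to a complete history, let $K_c$ be the product of its Kraus operators. Put
$$
\mathcal{L}_1:=\A\otimes\V_B,\qquad \mathcal{L}_2:=\V_A\otimes\B,\qquad \mathcal{L}_3:=\mathcal{L}_4:=\mathbb{C}U .
$$
We claim that every operator $E$ on the registers held by $G_j$ after $h$ satisfies
\begin{equation}\label{eq:kraus}
K_cEW_h\in\mathcal{L}_j\quad\text{for all }c,\qquad\text{and}\qquad \sum_cK_c^\dagger K_c\,EW_h=EW_h .
\end{equation}
By linearity, we may assume that $E$ is a generalized Pauli operator. Let the adversary corrupt $G_j$ and follow the protocol, except that after step $|h|$ it applies an independent uniformly random generalized Pauli operator to each of its registers. If this step lies inside a round, each factor is applied when the corresponding register is in the adversary's hands. At the end the adversary outputs the output register of its set, if there is one. Then $K_cEW_h$ is a multiple of a Kraus operator of the real channel.

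For $j\in\{3,4\}$, the ideal channel is conjugation by $U$. For $j=2$, the simulator acts on the second register before and after $U$, possibly with a memory. So the ideal channel has Kraus operators of the form $\sum_\nu(I\otimes\beta_\nu)U(I\otimes\alpha_\nu)\in\mathcal{L}_2$. The case $j=1$ is symmetric. The span of the Kraus operators depends only on the channel, which gives the first part of~\eqref{eq:kraus}. The operator $\Delta:=I-\sum_cK_c^\dagger K_c$ is positive semidefinite. Termination under our attack gives $(EW_h)^\dagger\Delta EW_h=0$, and hence $\Delta EW_h=0$. This proves the claim.

Right operators are spanned by products $E_4^\dagger E_2$, where $E_j$ acts on $G_j$. By~\eqref{eq:kraus},
$$
W_h^\dagger E_4^\dagger E_2W_h=\sum_c(K_cE_4W_h)^\dagger(K_cE_2W_h)\in U^\dagger\mathcal{L}_2 .
$$
The left side is treated in the same way. The last assertion is~\eqref{eq:kraus} with $j=3$ and $E=I$.
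\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
By symmetry, it suffices to prove one direction. Assume that $\M_L(h)\subseteq\A\otimes I$. We start with a standard step from operator algebra error correction~\cite{BKK}. For a unitary $u\in\B$, the operator $I\otimes u$ commutes with $\M_L(h)$. So $W_h$ and $W_h(I\otimes u)$ induce the same map to the left side. By the uniqueness of purifications, there is a unitary $\tilde u$ on the right side with $W_h(I\otimes u)=\tilde uW_h$. Hence, $\M_R(h)$ is closed under right multiplication by $I\otimes\B$. Taking adjoints, we see that it is closed under left multiplication too.

Let $M=\sum_{p,q}M_{pq}\otimes\ket p\bra q$ belong to $\M_R(h)$. Then
$$
M_{pq}\otimes I=\sum_r(I\otimes\ket r\bra p)\,M\,(I\otimes\ket q\bra r)\in\M_R(h).
$$
Lemma~\ref{lem:span} yields $\sum_\mu a_\mu M_{pq}\otimes b_\mu\in\V_A\otimes\B$. As the $b_\mu$ are independent, $\V_AM_{pq}\subseteq\V_A$. By rigidity, every $M_{pq}$ is a scalar, that is, $M\in I\otimes\B$.
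\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
The four operators in the exponents of~\eqref{eq:U} commute. Their sum is $2V$, where $V$ swaps the first qubits of the two parties and applies $Z$ to both second qubits. Since $V^2=I$,
$$
U_\theta=\cos(2\theta)\,I+\frac i2\sin(2\theta)\sum_P(P\otimes Z)\otimes(P\otimes Z).
$$
Both coefficients are non-zero. So $\V_A=\V_B$ is the five-dimensional space of all $\lambda I+m\otimes Z$, where $\lambda\in\mathbb{C}$ and $m$ is a $2\times2$ matrix. In particular, $U_\theta$ is not a tensor product.

Let $\V_Aa\subseteq\V_A$. As $I\in\V_A$, we can write $a=\lambda I+m\otimes Z$. For every $m'$, the operator $(m'\otimes Z)a=\lambda m'\otimes Z+m'm\otimes I$ lies in $\V_A$, so $m'm$ is a scalar. If $m\neq0$, then $m'm$ has rank one for some $m'$. Therefore, $m=0$.
\end{proof}

\section{Lower bound on the resilience}\label{sec:lower}
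In this section we construct the protocol of Theorem~\ref{th:main}. The parties first prepare an encrypted state that does not depend on their quantum inputs. This preparation may fail, but only a bounded number of times. The quantum inputs enter afterwards, in a step that cannot fail.

\subsection{Trees and programs}
A \textit{controller} is an incorruptible classical machine with private coins and memory that exchanges private messages with the parties.

\begin{theorem}[Follows from~\cite{BGW,AL}]\label{th:bgw}
For $t<n/3$, a controller that is given by classical circuits and runs for a bounded number of rounds can be emulated by a classical protocol with polynomial overhead. The simulation does not rewind and is perfect for every unbounded classical environment.
\end{theorem}

Here the memory of the controller is kept in Shamir shares between the rounds. As observed by Unruh~\cite{Unruh}, such a protocol stays secure inside a quantum one. Indeed, honest parties measure every message of the emulation. Everything outside it, including the adversary and a final measurement, therefore behaves as a mixture of deterministic classical environments. This argument introduces no error, so from now on we assume that a controller is available.

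By a \textit{tree} we mean a rooted tree in which every inner node has four children and every leaf is labeled by a party. Labels may repeat. Given $\Gamma$, a leaf is \textit{faulty} if its label lies in $\Gamma$, and an inner node is \textit{faulty} if at least two of its children are. All other nodes are \textit{honest}. A tree is \textit{$t$-resilient} if its root is honest whenever $|\Gamma|\le t$. In other words, it is a formula of $2$-out-of-$4$ threshold gates that vanishes on all inputs of weight at most $t$.

\begin{theorem}[{Follows from~\cite[Theorem 3]{KP} and~\cite{Cohen}}]\label{th:trees}
For $t<n/3$, there is an explicit $t$-resilient tree of depth $O(\log^2n)$. For fixed $\varepsilon>0$ and $t\le(1/3-\varepsilon)n$, there is one of depth $O(\log n)$.
\end{theorem}

A \textit{verdict} is a pair $(v,w)$, where $w$ is a child of $v$. It is \textit{sound} if $v$ is faulty or $w$ is honest. To \textit{apply} a verdict means to replace the subtree of $v$ by the subtree of $w$. This removes at least one inner node and does not increase the depth. If the verdict is sound, then an honest root stays honest.

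A \textit{program} is run by the controller, which knows $x$, on a set of \textit{processors}. The processors are some nodes of the tree and $n$ \textit{terminals}. Terminal $i$ is faulty if $i\in\Gamma$. The controller publicly announces instructions of the following types, one at a time and adaptively.
\begin{enumerate}
\item A processor prepares a qubit $\ket+$.
\item A processor applies $\CZ$, $S$ or $T$ to its qubits.
\item A processor applies $X^b$, where the bit $b$ is sent to it privately.
\item A processor measures a qubit in the basis $\ket\pm$, privately reports the outcome to the controller, and discards the qubit.
\item A processor sends a qubit to another processor.
\end{enumerate}
To apply $H$, a processor prepares $\ket+$, applies $\CZ$ to the old and the new qubit, measures the old one with outcome $b$, and applies $X^b$ to the new one. Thus, all Clifford gates, private gates $Z^b$, the state $\ket0$, and standard and Bell measurements are fixed sequences of instructions without $T$. We use them freely.

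The adversary sees the announcements and controls the faulty processors. The controller may \textit{stop} the program by announcing a verdict. For the analysis, we also allow the adversary to stop the program at any moment by announcing a \textit{sound} verdict. The \textit{result} of a stopped run consists of the adversary's output and the verdict. The result of a completed run consists of the adversary's output, the controller's output and the qubits of the honest terminals. Everything else is discarded.

We say that a program $\Pi'$ \textit{reduces to} $\Pi$ if for every $\Gamma$ and every adversary against $\Pi'$ there is an adversary against $\Pi$ that gives the same result for every $x$. Results are compared as channels acting on the adversary's initial register. This relation is transitive.

\begin{lemma}\label{lem:key}
There is a constant $\kappa$ with the following property. Let an inner node $v$ be a processor of a program $\Pi$, and suppose that its children are not. Then every instruction involving $v$ can be replaced by an explicit procedure of at most $\kappa$ instructions so that the new program reduces to $\Pi$. The procedure involves only the children of $v$ and the other processor of that instruction, if there is one.
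\end{lemma}

\subsection{The protocol}
Let $\Phi$ be Pauli-covariant. We first define a program $\Pi_0$ whose processors are the root and the terminals. The controller draws a uniformly random Pauli operator $R$ on $O$, which is its output. For every $i$, the root prepares EPR pairs between two registers $Q_i'$ and $E_i$, each as large as $Q_i$. It prepares $\ket x$ with private $X$ gates, runs the circuit of $\Phi$ on $\ket x$ and $Q'=Q_1'\cdots Q_n'$, and applies $R$ to $O$ with private gates. Finally, it sends $E_i$ and $O_i$ to terminal $i$. The announcements of $\Pi_0$ depend neither on $x$ nor on $R$.

Given a tree $\mathcal T$, we apply Lemma~\ref{lem:key} to all its inner nodes, level by level from the root. This gives a program $\Pi(\mathcal T)$ whose processors are leaves and terminals. Party $i$ plays terminal $i$ and all leaves labeled by $i$.

\medskip
\textbf{Initialisation:} Every party sends $x_i$ to the controller. Let $\mathcal T$ be a tree from Theorem~\ref{th:trees}.

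\textbf{Step 1:} Run $\Pi(\mathcal T)$ with fresh randomness. If it stops, discard the qubits of this run, apply the verdict to $\mathcal T$ and repeat Step 1.

\textbf{Step 2:} Party $i$ makes Bell measurements on $Q_i$ and $E_i$ and reports the outcome $P_i$. The controller computes $P'$ from $x$ and $P:=P_1\otimes\cdots\otimes P_n$ as in~\eqref{eq:cov}.

\textbf{Step 3:} The controller sends to party $i$ its \textit{key}, which is the part of $RP'$ acting on $O_i$. The party undoes this operator and outputs $O_i$.

\subsection{Intuition behind the protocol}
Consider $n=4$ and $t=1$. Three of the parties hold the qubits of the root in a code that detects, but does not correct, the errors of one party. If they notice an error, then the cheater is among them, and the fourth party can redo the computation alone. Nothing is lost, because the quantum inputs are still untouched.

Two operations necessarily involve the fourth party, so a failure in them does not clear anybody by itself. One is delivering a qubit to that party. The other is the $T$ gate, whose phase is a cubic polynomial in the shares. In both cases we work on a disposable state. When a test fails, we give up this state and measure it in a way that depends on the failure. The extra outcome always suffices to choose a party that can be relied on.

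\subsection{Construction of a secure protocol from the emulation}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\Gamma$ with $|\Gamma|\le t$ and an adversary. By Lemma~\ref{lem:key}, every run of $\Pi(\mathcal T)$ can be replaced by a run of $\Pi_0$ against a suitable adversary. The controller of $\Pi_0$ issues no verdicts. Hence, all verdicts are sound, and the root is honest in every run.

Let $d$ be the depth of the initial tree. It has fewer than $4^d$ inner nodes, so Step 1 is executed at most $4^d$ times. An instruction involves at most two processors, so each level of the tree multiplies the number of instructions by at most $\kappa^2$. By Theorem~\ref{th:bgw}, the total cost is $2^{O(d)}(sn)^{O(1)}$. Theorem~\ref{th:trees} gives the stated bounds.

It remains to construct the simulator. We change the execution twice without changing its channel. First, suppose that a register is handed over after a uniformly random Pauli operator, and that this operator is recorded. The same joint state arises if one hands over halves of EPR pairs, makes Bell measurements on the register and the other halves, and records the outcome. We make this change for all $O_i$ with $i\in\Gamma$. Now the adversary receives only halves of EPR pairs in Step 1. The circuit of $\Phi$, the encryption and the new Bell measurements act on registers that the adversary does not hold. So they can be omitted in the stopped runs. In the completed run, they can be postponed until all $P_i$ have been reported.

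Second, by~\eqref{eq:cov}, for every state $\rho$ of $Q'$ we have
$$
R\,\Phi_x(\rho)\,R=(RP')\,\Phi_x(P\rho P)\,(RP')^\dagger .
$$
The operator $RP'$ is uniformly distributed for every $P$. Thus, we may apply $P$ to $Q'$ before the circuit and use $R$ in place of $RP'$ for the keys.

For $i\notin\Gamma$, applying $P_i$ completes a teleportation, so $Q_i'$ now carries the input of party $i$. The encryption of its output is undone in Step 3. We have therefore arrived at an ideal execution with the following simulator. It records $x_i$ for $i\in\Gamma$ and hands out halves of EPR pairs in every run. After the completed run, it applies the reported $P_i$ to its halves $Q_i'$ and submits $(x_i,Q_i')$ to the trusted party. It then teleports the received outputs to the adversary and announces the outcomes as the keys.
\end{proof}

\begin{remark}
After several verdicts the root may be a leaf, and the corresponding party then sees $x$. This party is honest, so the definition of security is not violated.
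\end{remark}

\section{Analysis of the emulation}\label{sec:analysis}
This section proves Lemma~\ref{lem:key}. We describe three transformations of the program, state what each of them achieves, and then give the proofs. The children of $v$ are denoted by $v_1,\ldots,v_4$ and are added to the set of processors. Whenever a procedure leaves a choice, the controller takes the first possibility.

\subsection{Emulation procedures}
\textbf{Procedure for $T$ gates.} For bits $r_1,\ldots,r_m$, we have the integer identity
\begin{equation}\label{eq:xor}
r_1\oplus\cdots\oplus r_m=\sum_{\emptyset\ne A\subseteq[m]}(-2)^{|A|-1}\prod_{l\in A}r_l ,
\end{equation}
which follows by expanding $\prod_l(1-2r_l)$. For $m=4$, the term with $A=[4]$ vanishes modulo $8$. Assign every other term to an index $j\notin A$. This gives polynomials $f_1,\ldots,f_4$ such that $f_j$ does not depend on $r_j$ and $\sum_jf_j\equiv r_1\oplus\cdots\oplus r_4\pmod 8$. The diagonal gate $\omega^{f_j}$ is a product of $T$, controlled-$S^\dagger$ and doubly controlled $Z$ gates, so it has an exact Clifford$+T$ circuit. A $T$ gate of $v$ is replaced by the following steps.
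\begin{enumerate}
\item[(T1)] The node $v$ prepares four qubits $r_1,\ldots,r_4$ in the state $\ket+$.
\item[(T2)] For $j=1,\ldots,4$, it copies the qubits $r_l$, $l\ne j$, by CNOT gates into three qubits $\ket0$ and sends the copies to $v_j$. The child applies $\omega^{f_j}$ and returns them. Then $v$ repeats the CNOT gates and measures the copies in the standard basis. If the outcome is not zero, the controller stops with a verdict $(v,v_l)$, where $l\neq j$.
\item[(T3)] The node $v$ adds $r_1,r_2,r_3$ to $r_4$ by CNOT gates and measures the first three qubits in the basis $\ket\pm$. Let $J\subseteq[3]$ be the set of positions with outcome $\ket-$.
\item[(T4)] If $J=\emptyset$, then $v$ applies a CNOT gate from the data qubit to the remaining qubit and measures the latter in the standard basis. On outcome $1$, it applies $S$ to the data qubit.
\item[(T5)] If $J\ne\emptyset$, let $D\in\{J,[4]\setminus J\}$ have at least two elements, and let $j\in D$. The remaining qubit is sent to $v_j$, which measures it in the basis $T\ket\pm$. The controller reads the report $T\ket-$ as the claim that the index of the faulty child lies in $J$, and the report $T\ket+$ as the opposite claim. If the index is claimed to lie in $D$, it stops with a verdict $(v,v_l)$, where $l\notin D$. Otherwise, it stops with a verdict $(v,v_l)$, where $l\in D\setminus\{j\}$.
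\end{enumerate}

\medskip\noindent
\textbf{Procedure for messages.} We temporarily allow one more instruction, a \textit{link} between $v$ and another processor $c$. If both are honest, they receive the halves of an EPR pair. If exactly one is honest, it receives a qubit supplied by the adversary. Every transmission to or from $v$ is replaced by teleportation: a link, a Bell measurement by the sender, and private Pauli gates of the receiver.

\medskip\noindent
\textbf{Encoding procedure.} Every qubit of $v$ is replaced by a \textit{block} of six qubits held by $v_1,v_2,v_3$. A block consists of three \textit{edges}. Edge $l\in[3]$ has two qubits, one for each of these children other than $v_l$. The encoding is
\begin{equation}\label{eq:code}
\ket y\ \longmapsto\ \frac12\sum_{r_1\oplus r_2\oplus r_3=y}\ket{r_1r_1}\ket{r_2r_2}\ket{r_3r_3}.
\end{equation}
Let $\bar Z_l$ and $\bar X_l$ denote $Z\otimes Z$ and $X\otimes X$ on edge $l$. The code space is the common $+1$ eigenspace of
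\begin{equation}\label{eq:stab}
\bar Z_1,\quad \bar Z_2,\quad \bar Z_3,\quad \bar X_1\bar X_3,\quad \bar X_2\bar X_3 .
\end{equation}
The local instructions of $v$ are carried out as follows.
\begin{enumerate}
\item[(E1)] \textit{Preparation.} For each edge, one holder prepares an EPR pair and sends a half to the other.
\item[(E2)] \textit{Gates $\CZ$ and $S$.} On two blocks, $(-1)^{yy'}=\prod_{l,m}(-1)^{r_lr_m'}$. On one block, \eqref{eq:xor} gives $i^y=\prod_li^{r_l}\prod_{l<m}(-1)^{r_lr_m}$. Each factor misses some index $j\in[3]$. One such child $v_j$ applies this factor to its copies.
\item[(E3)] \textit{Gate $X^b$.} The controller draws uniformly random bits with $b_1\oplus b_2\oplus b_3=b$. Both holders of edge $l$ apply the private gate $X^{b_l}$.
\item[(E4)] \textit{Measurement.} All six qubits are measured in the basis $\ket\pm$. Let $\xi_l$ be the sum modulo $2$ of the two reports for edge $l$. If $\xi_1=\xi_2=\xi_3$, this bit is the outcome. Otherwise, the controller stops with the verdict $(v,v_4)$.
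\end{enumerate}
To \textit{open} a block to a processor, the children send it all six qubits. The processor applies a CNOT gate along each edge and measures the three targets in the standard basis. It then adds the first two remaining qubits to the third one, measures the first two in the basis $\ket\pm$, and keeps the third. The five reported outcomes are the values of~\eqref{eq:stab} and form the \textit{syndrome}. For the zero syndrome, this operation inverts~\eqref{eq:code}. Measuring the kept qubit in the basis $\ket\pm$ amounts to measuring $\bar X_3$. A link between $v$ and $c$ is carried out as follows.
\begin{enumerate}
\item[(L1)] Using (E1)--(E4), prepare an encoded EPR pair in blocks $a$ and $a'$. Open $a'$ to $c$. If the syndrome is zero, the link consists of the block $a$ and the qubit kept by $c$.
\item[(L2)] Otherwise, $c$ measures its qubit in the basis $\ket\pm$, and $a$ is measured by (E4) with outcome $\xi$. The reports now determine values of all $\bar Z_l$ and $\bar X_l$ on $a'$. The controller picks an edge $l$ with $(\bar Z_l,\bar X_l)\neq(1,(-1)^\xi)$. It exists because the reported syndrome is not zero.
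\item[(L3)] After (L2), prepare a new encoded EPR pair in blocks $a$ and $a'$, and open $a'$ to $v_l$. If the syndrome is not zero, the controller stops with the verdict $(v,v_4)$. Otherwise, $v_l$ sends the kept qubit to $c$. The link consists of this qubit and the block $a$.
\end{enumerate}
The processor $c$ may be a child of $v$. Transmissions from a processor to itself are skipped.

\subsection{High-level analysis}
Let $\Pi_1$ be obtained from $\Pi$ by the procedure for $T$ gates, $\Pi_2$ from $\Pi_1$ by the procedure for messages, and $\Pi_3$ from $\Pi_2$ by the encoding procedure.

\begin{proposition}\label{prop:T}
The program $\Pi_1$ reduces to $\Pi$.
\end{proposition}

\begin{proposition}\label{prop:tele}
The program $\Pi_2$ reduces to $\Pi_1$.
\end{proposition}

\begin{proposition}\label{prop:enc}
The program $\Pi_3$ reduces to $\Pi_2$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
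In $\Pi_1$ the node $v$ applies no $T$ gate, and in $\Pi_2$ it communicates only through links. So the encoding procedure covers all its remaining instructions, and $\Pi_3$ contains neither $v$ nor links. Every procedure has bounded length. By Propositions~\ref{prop:T}--\ref{prop:enc}, the program $\Pi_3$ reduces to $\Pi$.
\end{proof}

\subsection{Proofs of propositions}
In each proof, the adversary against the old program is called the simulator. It runs the given adversary and plays the controller inside the new procedures. If a procedure is interrupted by a verdict, the simulator stops the old program with the same verdict. We have to check that this verdict is sound. It does not matter whether the interrupted instruction has been executed, since the honest registers of a stopped run are discarded.

\begin{proof}[Proof of Proposition~\ref{prop:T}]
If $v$ is faulty, the simulator holds the data qubit and runs the whole procedure by itself. Every verdict $(v,v_l)$ is then sound.

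Let $v$ be honest, and choose $k\in[4]$ such that all children other than $v_k$ are honest. Steps (T1)--(T3) and (T5) use only fresh qubits, so the simulator can again run them by itself. An honest child always passes the test in (T2). Hence, a failure implies $j=k$, and the verdict is sound.

Suppose that all four tests are passed. We may assume that the adversary keeps its measurements coherent. The child $v_k$ receives the values $r_l$, $l\ne k$, and the returned qubits are projected onto the same values. So the effect on the adversary's registers is an operator that depends only on these three values. Absorbing the missing phase $\omega^{f_k}$ into this operator, we can write the action of (T1) and (T2), up to normalization, as
$$
\sum_{r\in\{0,1\}^4}\omega^{y}\ket r\otimes K(r),\qquad y:=r_1\oplus\cdots\oplus r_4,
$$
where $K(r)$ does not depend on $r_k$. Consider its Fourier expansion
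$$
K(r)=\sum_{A\subseteq[4]\setminus\{k\}}\chi_A(r)K_A,\qquad \chi_A(r):=\prod_{l\in A}(-1)^{r_l}.
$$
In (T3) the variables become $(r_1,r_2,r_3,y)$, and the first three are projected onto the character $\chi_J$. If $4\in A$, then $\chi_A=(-1)^y\chi_{[4]\setminus A}$. Thus, only $A=J$ and $A=[4]\setminus J$ can contribute, and exactly one of these sets avoids $k$. The remaining qubit is therefore in the pure state
\begin{equation}\label{eq:magic}
T\ket+\quad\text{if }k\notin J,\qquad\qquad T\ket-\quad\text{if }k\in J .
\end{equation}

Let $J=\emptyset$. By~\eqref{eq:magic}, step (T4) is applied to $T\ket+$. For both outcomes of its measurement, it acts on the data qubit as $T/\sqrt2$ up to a phase. So the announced outcome is a uniformly random bit independent of everything else. The simulator samples this bit and lets $v$ apply $T$ in $\Pi$.

Let $J\neq\emptyset$. Both $J$ and $[4]\setminus J$ are non-empty, so the verdict in (T5) is defined. By~\eqref{eq:magic}, the claim is true unless $j=k$. If the claim is $k\in D$, then $k\in D$ in either case, because $j\in D$. If the claim is $k\notin D$, then $k\notin D\setminus\{j\}$ in either case. Hence, $l\neq k$, and the verdict is sound.
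\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tele}]
If both processors are honest, teleportation transmits the qubit exactly, and the adversary sees only a fixed sequence of announcements. If only the sender is faulty, the simulator plays the receiver during the teleportation and then sends the resulting qubit in $\Pi_1$. If only the receiver is faulty, the simulator first obtains the qubit in $\Pi_1$ and then plays the sender. If both are faulty, it only has to play the controller.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:enc}]
If $v$ is faulty, the simulator runs all encoded procedures by itself. In $\Pi_2$ it receives the private bits of $v$, chooses the reports of $v$, and supplies the qubits of honest link partners. This is all that the procedures exchange with the rest of the program, and every verdict $(v,v_4)$ is sound.

Let $v$ be honest. The verdict $(v,v_4)$ is issued only in (E4) and (L3), on the basis of reports of $v_1,v_2,v_3$. If these three children are honest, then all their blocks lie in the code space, and these tests are passed. So a verdict implies that one of them is faulty. Then $v_4$ is honest, and the verdict is sound.

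Choose $k\in[3]$ such that the other two of $v_1,v_2,v_3$ are honest, and write $[3]=\{k,p,q\}$. If $v_k$ is honest too, the simulator handles its part of the blocks according to the instructions. The children $v_p$ and $v_q$ hold both qubits of edge $k$ and one qubit of each other edge. The condition $\bar Z_k=1$ is established by (E1) and preserved by (E2) and (E3). Under this condition, we use the following coordinates on their four qubits:
\begin{equation}\label{eq:coord}
\ket{r_kr_k}\ket{r_p}\ket{r_q}\ \longleftrightarrow\ \ket{y}\otimes\ket{r_p}\ket{r_q},\qquad y=r_1\oplus r_2\oplus r_3 .
\end{equation}
We call $y$ the \textit{logical qubit} and $r_p,r_q$ the \textit{gauge qubits}. We maintain the following invariant between the procedures. The executions of $\Pi_3$ and $\Pi_2$ are in the same state if the logical qubits are identified with the qubits of $v$ and the gauge qubits are given to the simulator.

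(E1): Edge $k$ is a perfect EPR pair. By~\eqref{eq:coord}, the logical qubit is $\ket+$, and the gauge qubits are simply the qubits of $v_p$ and $v_q$ on the other two edges. The simulator prepares them or receives them from $v_k$.

(E2): The children $v_p$ and $v_q$ apply the desired logical phase, divided by the factors assigned to $v_k$. These factors depend only on gauge qubits. The simulator applies their inverses.

(E3): The children $v_p$ and $v_q$ apply $X^b$ to the logical qubit and $X^{b_p}\otimes X^{b_q}$ to the gauge qubits. The child $v_k$ sees only $(b_p,b_q)$. This pair is uniformly random and independent of $b$, so the simulator samples it.

(E4): The operator $\bar X_k$ is the logical $X$, so $\xi_k$ is the outcome of the logical measurement. For $l\in\{p,q\}$, consider $X$ on the qubit of edge $l$ that is not held by $v_k$. It is the product of the logical $X$ and the $X$ of the gauge qubit $r_l$. Let $\gamma_l$ be the outcome of the latter, and let $\eta_l$ be the report of $v_k$ for edge $l$. Then $\xi_l=\xi_k\oplus\gamma_l\oplus\eta_l$. Hence, the test is passed if and only if $\gamma_p=\eta_p$ and $\gamma_q=\eta_q$. The simulator decides this by measuring the gauge qubits. If the test is passed, the controller obtains $\xi_k$, as in $\Pi_2$.

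(L1)--(L3): Only fresh blocks are used, so the simulator runs the whole procedure by itself, playing all honest participants. Suppose that no verdict occurs. If $c$ is faulty, the simulator supplies the logical qubit of $a$ to $v$ and keeps the gauge qubits. If $c$ is honest, we claim that the logical qubit of $a$ and the qubit of $c$ form a perfect EPR pair. Being pure, this pair is independent of all other registers. So the simulator can discard it and let the link of $\Pi_2$ provide a new one.

To prove the claim, note that by the preceding cases the logical qubits of $a$ and $a'$ form an EPR pair before each opening. In the coordinates~\eqref{eq:coord}, the encoding~\eqref{eq:code} maps $\ket y$ to $\ket y$ tensored with two EPR pairs, which join the gauge qubits to the qubits of $v_k$. Therefore, when a block is opened to an honest processor and the syndrome is zero, the kept qubit is exactly the logical qubit. This proves the claim if the procedure ends in (L1).

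In (L2), the value of $\bar Z_k$ on $a'$ is $1$. The value of $\bar X_k$ is that of the logical $X$ on $a'$, which agrees with the value $(-1)^\xi$ of the logical $X$ on $a$. Since $c$ reports truthfully, the controller picks $l\ne k$. Thus, $v_l$ is honest. In (L3) it obtains the logical qubit of the new block $a'$ and passes it to $c$ unchanged, which proves the claim.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that the no-cloning bound $n>4t$ does not limit perfectly secure quantum computation on classical inputs, nor Clifford computation on quantum inputs. Both attain the optimal threshold $t<n/3$. We have also shown that the bound does apply once quantum inputs are combined with non-Clifford gates, already for a unitary on four qubits. General circuits on quantum inputs with $t<n/4$ are outside the scope of this paper.

Our two theorems do not classify all functionalities for $n/4\le t<n/3$. For example, the controlled-$S$ gate between two parties is neither Pauli-covariant nor rigid. Another question is whether the cost in Theorem~\ref{th:main} can be made polynomial for $n=3t+1$. A $t$-resilient tree of logarithmic depth would suffice.

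\end{document}
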